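\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lmin}{\Lambda_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof for $\ell_0$-penalized maximum likelihood\\
in sparse directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the theorem of van de Geer and B\"uhlmann on $\ell_0$-penalized
likelihood for Gaussian directed acyclic graphs (DAGs) whose variables have an
unknown order. It bounds the Frobenius error of the estimator and shows that
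its number of edges is within a constant factor of the fewest needed to
represent the distribution. We give a short proof with explicit constants.
When the likelihood is written in terms of standardized residuals, the
inequality $\log x\le x-1$ leaves a single random error term. One restricted
isometry event controls this term for all orders of the variables at once. The
only probabilistic result we quote is a chi-squared tail bound.
\end{abstract}

\section{Introduction}

A nondegenerate Gaussian distribution on $\R^p$ has a DAG representation for
each of the $p!$ orders of its variables. Score-based methods look for a sparse
one by penalizing the likelihood with the number of edges.
\citet[Theorem 3.1]{vdGB13} showed that this works when $p$ is much larger than
the sample size $n$, and without a faithfulness assumption. Let $s_0$ be the
number of edges of a sparsest representation. Under sparsity and beta-min
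conditions, the estimator has of the order of $s_0$ edges, and its squared
Frobenius distance to an exact representation is
$\mathcal O((p+s_0)\log p/n)$.

We give a simpler proof of this theorem. The original argument treats edge
weights and noise variances separately. We merge them into one vector per node,
the coefficient vector of the standardized residual. In these coordinates the
minus log-likelihood is a quadratic form plus a convex function. The quadratic
form already has all the curvature we need, so the convex part can be replaced
by its tangent. This bound is global and requires no prior control of the
estimated variances. It then suffices to compare the sample covariance with the
true one on small sets of variables, a question in which neither graphs nor
orders appear.

\subsection{Relation to earlier work}

\citet{Chi02} proved consistency of score-based search for fixed $p$, and
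\citet{KB07} analyzed the PC-algorithm in high dimensions under a strong
faithfulness condition. The only proof we know of the present theorem in its
full generality is that of \citet[Section 7]{vdGB13}. \citet{WSU20} extend the
result to several DAGs, but under a stronger bound on the in-degrees.
\citet{AAZ15} obtain support recovery for a different estimator, penalized
least squares.

The original proof works on the intersection of four events. Two of them
control, uniformly over all orders, the correlations between noise and
regressors and the empirical noise variances. The third is a restricted
eigenvalue bound based on \citet{RWY10}. The fourth bounds the fitted
variances, so that the logarithm can be expanded to second order, after which a
trace identity cancels the first-order variance terms. Here one elementary
event replaces all four, and the expansion and the cancellation are not needed.
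We keep three ideas from that proof: the estimator is compared with the true
representation in the estimated order; at each node only the parent sets
matter; and the beta-min condition is used by counting missed edges. None of
its lemmas is assumed.

The coordinates we use are known. They are the columns of a Cholesky factor of
the precision matrix. \citet{SBG10} used this rescaling to make a regression
likelihood convex, and it has been applied to DAGs by \citet{AZ15},
\citet{YAZ21} and, with an $\ell_0$-penalty, \citet{XTKS24,XKST24}. For a known
order, \citet{KORR16} and \citet{YB17} derive error bounds in these
coordinates. Our probability estimate is the standard net argument for
restricted isometry [\citet{BDDW08}]. What we add is the observation that a
tangent bound in these coordinates reduces the problem with unknown order to
that one estimate.

\section{The model and the estimator}

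Let $X$ be an $n\times p$ matrix with independent $\mathcal N(0,\Sigma_0)$
rows, where $\Sigma_0$ is nonsingular. Put $\Theta_0:=\Sigma_0^{-1}$ and
$\Sigma_n:=X^TX/n$. For $u,v\in\R^p$ we write
\[
\ip uv:=u^T\Sigma_0v,\qquad \ip uv_n:=u^T\Sigma_nv,
\]
and $\|u\|^2:=\ip uu$, $\|u\|_n^2:=\ip uu_n$. The Euclidean norm is
$\|\cdot\|_2$, the Frobenius norm is $\|\cdot\|_F$, and $e_1,\ldots,e_p$ is the
standard basis.

A DAG is a pair $(B,\Omega)$ of the following kind. The matrix
$\Omega=\operatorname{diag}(\omega_1^2,\ldots,\omega_p^2)$ has all
$\omega_j>0$. The $p\times p$ matrix $B=(\beta_{k,j})$, with columns $\beta_j$,
is \emph{compatible} with some order $\pi$ of the nodes, meaning that
$\beta_{k,j}\ne0$ only if $k$ precedes $j$. The nonzero entries of $B$ are the
edges, and $s_B$ is their number. The precision matrix of the DAG is
\[
\Theta(B,\Omega):=(I-B)\Omega^{-1}(I-B)^T.
\]
Among the DAGs with precision matrix $\Theta_0$, let $(B_0,\Omega_0)$ be one
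with the fewest edges (a minimal-edge I-MAP), and let $s_0:=s_{B_0}$. The
theorem involves the ratio $p/s_0$, so $s_0\ge1$, and hence $p\ge2$,
throughout.

\subsection{The $\ell_0$-penalized estimator}\label{sec:estimator}

Let $\cB$ be a class of weight matrices of DAGs with $B_0\in\cB$. The estimator
$(\hat B,\hat\Omega)$ is any minimizer of
\begin{equation}\label{eq:criterion}
l_n(\Theta(B,\Omega))+\lambda^2s_B,\qquad
l_n(\Theta):=\operatorname{trace}(\Theta\Sigma_n)-\log\det\Theta,
\end{equation}
over the DAGs with $B\in\cB$. We set $\hat\Theta:=\Theta(\hat B,\hat\Omega)$
and $\hat s:=s_{\hat B}$.

The standard choice of $\cB$ is the \emph{full class} of all weight matrices
obeying the in-degree bound of Condition~\ref{c:class}. We also allow
subclasses. Call $\cB$ \emph{shrinkable} if, for each $B\in\cB$ and each $j$,
there are arbitrarily small $t\ge0$ such that multiplying the $j$th column of
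$B$ by $t$ gives a member of $\cB$. The full class is shrinkable. So is every
subclass obtained from it by restrictions on the graph, on the signs of the
weights, or by upper bounds on their absolute values.

For any DAG define
\[
u_j:=(e_j-\beta_j)/\omega_j,\qquad j=1,\ldots,p,
\]
so that $Xu_j$ is the standardized residual at node $j$. Since
$\Theta(B,\Omega)=\sum_ju_ju_j^T$ and $\det(I-B)=1$, we have
\begin{equation}\label{eq:likelihood}
l_n(\Theta(B,\Omega))=\sum_{j=1}^p\bigl(\|u_j\|_n^2+2\log\omega_j\bigr).
\end{equation}

\subsection{Orders of the variables}

Fix an order $\pi$. Let $\tilde\beta_j$ be the projection of $e_j$, with
respect to $\ip\cdot\cdot$, on the span of those $e_k$ for which $k$ precedes
$j$. Put $\tilde\omega_j:=\|e_j-\tilde\beta_j\|\le\|e_j\|$. This defines a DAG
$(\tilde B_0(\pi),\tilde\Omega_0(\pi))$, whose number of edges we call
$\tilde s(\pi)$. Its vectors $\tilde u_j=(e_j-\tilde\beta_j)/\tilde\omega_j$
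are the Gram--Schmidt basis for this order:
\begin{equation}\label{eq:GS}
\|\tilde u_j\|=1,\qquad \ip{\tilde u_j}{e_j}=\tilde\omega_j,\qquad
\ip{\tilde u_j}{e_k}=0\quad\text{if $k$ precedes $j$}.
\end{equation}
Orthonormality gives $\sum_j\tilde u_j\tilde u_j^T=\Theta_0$. So this DAG
represents the true distribution, and $\tilde s(\pi)\ge s_0$.

Let $\hat\pi$ be any order compatible with $\hat B$. From now on,
$\tilde B_0$, $\tilde\Omega_0$, $\tilde s$, $\tilde\beta_j$, $\tilde\omega_j$
and $\tilde u_j$ without an argument refer to $\hat\pi$.

\section{Conditions and main result}

The five conditions are those of \citet{vdGB13}, with the same numbering. The
noise level $r>0$ is given by
\begin{equation}\label{eq:r}
r^2:=\frac{\log p}{n}\Bigl(\frac p{s_0}\vee1\Bigr).
\end{equation}

\begin{condition}\label{c:var}
Every diagonal entry of $\Sigma_0$ is at most $\sigma_0^2$.
\end{condition}

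\begin{condition}\label{c:eig}
$\Sigma_0$ has smallest eigenvalue $\Lmin^2>0$.
\end{condition}

\begin{condition}\label{c:class}
Every column of every $B\in\cB$ has at most $\alpha n/\log p$ nonzero entries.
\end{condition}

\begin{condition}\label{c:sparse}
For every $\pi$, every column of $\tilde B_0(\pi)$ has at most
$\tilde\alpha n/\log p$ nonzero entries.
\end{condition}

\begin{condition}[beta-min]\label{c:betamin}
There are $0\le\eta_1<1$ and $0<\eta_0<\sqrt{1-\eta_1}$ such that, for every
$\pi$, at least $(1-\eta_1)\tilde s(\pi)$ entries of $\tilde B_0(\pi)$ exceed
$r/\eta_0$ in absolute value.
\end{condition}

We abbreviate $q:=1-\eta_1$.

\begin{theorem}\label{thm:main}
Let Conditions \ref{c:var}--\ref{c:betamin} hold with
$2\alpha+\tilde\alpha\le1/1280$ and $\eta_0\le q\Lmin/(280\sigma_0)$. Choose
$\lambda$ in the nonempty range
\begin{equation}\label{eq:lambda}
\frac{6400}{q}\,r^2\le\lambda^2\le\frac{q\Lmin^2}{12\sigma_0^2\eta_0^2}\,r^2.
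\end{equation}
With probability at least $1-18/(p^9-9)$, the following statements hold for
every minimizer $(\hat B,\hat\Omega)$ and every compatible order $\hat\pi$.
\begin{enumerate}
\item[(a)] $qs_0\le q\tilde s\le2\hat s\le4s_0$.
\item[(b)] For any $K\ge\sigma_0\vee\max_j\hat\omega_j$,
\[
\Lmin^2\|\hat B-\tilde B_0\|_F^2
+\frac1{4K^2}\|\hat\Omega-\tilde\Omega_0\|_F^2\le6K^2\lambda^2s_0 .
\]
\item[(c)] If $\cB$ is the full class, or any shrinkable subclass, then one may
take $K^2=3\sigma_0^2/2$.
\end{enumerate}
\end{theorem}

The proof is in Sections \ref{sec:bound}--\ref{sec:collect}.

\begin{remark}
Take $\lambda^2=6400r^2/q$. For all $p\ge2$ we have
$18/(p^9-9)\le\alpha_0:=(4/p)\wedge0.05$. Thus, with probability at least
$1-\alpha_0$,
\[
\|\hat B-\tilde B_0\|_F^2+\|\hat\Omega-\tilde\Omega_0\|_F^2
\le9\sigma_0^2\bigl(\Lmin^{-2}\vee6\sigma_0^2\bigr)\lambda^2s_0
\quad\text{and}\quad \hat s\asymp\tilde s\asymp s_0 ,
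\]
where $\alpha,\tilde\alpha,\eta_0$ are allowed to be fixed constants. This is
Theorem 3.1 of \citet{vdGB13}. As in their Lemma 7.6, the constant $\eta_1$
enters the choice of $\lambda$, the bound on $\eta_0$ and the ratios of the
edge counts. We need no bound on the largest eigenvalue of $\Sigma_0$, and
$\lambda^2s_0$ need not be small. Their definition of the estimator also admits
subclasses that are not shrinkable. For these, (a) and (b) still hold, but the
Frobenius bound is false in general with a constant $K$; see
Section~\ref{sec:class}.
\end{remark}

\section{Discussion of the conditions}

Nothing in this section is needed for the proof of Theorem~\ref{thm:main}.

\subsection{Arbitrary subclasses}\label{sec:class}

The original proof also needs an upper bound on $\max_j\hat\omega_j$. It is
part of the event $\cT_0$ of \citet{vdGB13}, although their Lemma 7.5 checks
only the lower bound. Part (c) supplies the upper bound. The following example
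shows that some hypothesis on $\cB$ is unavoidable.

Let $p=4n^2$, and let $\Sigma_0$ be block diagonal with $2\times2$ blocks and
unit variances. Let the correlation be $1/2$ in half of the blocks and $1/p$ in
the others. Every order gives $s_0=p/2$ edges, with these correlations as
weights. Form $B_1$ from $B_0$ by deleting the $p/4$ weak edges and raising one
remaining weight to $p$, and take $\cB=\{B_0,B_1\}$. For fixed small
$\alpha,\tilde\alpha,\eta_0$ and large $n$, all five conditions hold with
$\sigma_0=1$ and $\Lmin^2=\eta_1=1/2$.

After minimization over $\Omega$, the criterion is
$p+2\sum_j\log\|e_j-\beta_j\|_n+\lambda^2s_B$. Work on the event $\cT$ of
Section~\ref{sec:outline}, where $\|u\|_n\asymp\|u\|_2$ for vectors with at
most two nonzero entries. By the triangle inequality, each deletion raises the
sum of logarithms by $\mathcal O(1/p)$, and the altered weight raises it by
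$\mathcal O(\log p)$. For any $\lambda^2\asymp r^2$, the penalty falls by
$\lambda^2p/4\asymp n\log n$. Hence $\hat B=B_1$ for large $n$, and
$\|\hat B-\tilde B_0\|_F^2\ge(p-1)^2$, whereas $\lambda^2s_0\asymp n\log n$.

\subsection{The very sparse case}

When $s_0<p$, the tuning parameter in (\ref{eq:lambda}) depends on the unknown
$s_0$. \citet[Section 4.4]{vdGB13} suggest detecting the isolated nodes first,
under an extra assumption on the correlations. A small change in our proof
shows that this is not necessary.

\begin{theorem}\label{thm:sparse}
Make the assumptions of Theorem~\ref{thm:main} with (\ref{eq:r}) replaced by
$r^2:=2\log p/n$. Then its conclusions remain true, with the bound in (b)
replaced by
\[
\Lmin^2\|\hat B-\tilde B_0\|_F^2\le6K^2\lambda^2s_0,\qquad
\|\hat\Omega-\tilde\Omega_0\|_F^2\le24K^4\lambda^2s_0
+320\sigma_0^4\,\frac{p\log p}{n}.
\]
\end{theorem}

The proof is in Section~\ref{sec:sparseproof}.

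\section{Conclusions}

The guarantees for the $\ell_0$-penalized likelihood follow deterministically
from a restricted isometry property of the sample covariance. Neither the
unknown order nor the unknown noise variances call for a probabilistic argument
of their own. Normality enters only through the tail bound (\ref{eq:chi}) for
the empirical variance of one fixed linear combination of the variables.

\section{Proofs}

\subsection{Outline}\label{sec:outline}

We work under the assumptions of Theorem~\ref{thm:main} and measure the error
by
\[
D:=\sum_{j=1}^p\|\Delta_j\|^2,\qquad \Delta_j:=\hat u_j-\tilde u_j,\qquad
\hat u_j:=(e_j-\hat\beta_j)/\hat\omega_j .
\]
For $A\subseteq\{1,\ldots,p\}$ put $\delta_A:=\sqrt{320|A|\log p/n}$. Let $\cT$
be the event that, for every $A$ with $\delta_A\le1/2$ and all $u,v$ supported
in $A$,
\begin{equation}\label{eq:T}
|\ip uv_n-\ip uv|\le\delta_A\|u\|\,\|v\| .
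\end{equation}
Lemma~\ref{lem:basic} bounds $D$ and $\hat s$ in terms of $\tilde s$ on $\cT$.
Lemma~\ref{lem:betamin} bounds $\tilde s$ in terms of $D$ and $\hat s$.
Lemma~\ref{lem:T} shows that $\cT$ has high probability.

\subsection{A bound on the set $\cT$}\label{sec:bound}

\begin{lemma}\label{lem:basic}
On $\cT$,
\[
D/4+\lambda^2\hat s\le\lambda^2s_0+1280\,r^2(s_0+\hat s+\tilde s).
\]
\end{lemma}

\begin{proof}
Compare the estimator with $(B_0,\Omega_0)$ in (\ref{eq:criterion}), and
evaluate $l_n(\Theta_0)$ by applying (\ref{eq:likelihood}) to
$(\tilde B_0,\tilde\Omega_0)$. This gives
\begin{equation}\label{eq:basic}
\lambda^2(s_0-\hat s)\ge l_n(\hat\Theta)-l_n(\Theta_0)=\sum_{j=1}^pR_j,\qquad
R_j:=\|\hat u_j\|_n^2-\|\tilde u_j\|_n^2
-2\log\frac{\tilde\omega_j}{\hat\omega_j}.
\end{equation}
The vector $\hat\beta_j$ is supported on the predecessors of $j$. So
(\ref{eq:GS}) yields $\ip{\tilde u_j}{\hat u_j}=\tilde\omega_j/\hat\omega_j$,
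and
\[
\log\frac{\tilde\omega_j}{\hat\omega_j}
\le\frac{\tilde\omega_j}{\hat\omega_j}-1=\ip{\tilde u_j}{\Delta_j}.
\]
Expanding $\|\hat u_j\|_n^2=\|\tilde u_j+\Delta_j\|_n^2$, we obtain the key
inequality
\begin{equation}\label{eq:key}
R_j\ge\|\Delta_j\|_n^2
+2\bigl(\ip{\tilde u_j}{\Delta_j}_n-\ip{\tilde u_j}{\Delta_j}\bigr).
\end{equation}

Both $\tilde u_j$ and $\Delta_j$ are supported in
$A_j:=\{j\}\cup\operatorname{supp}\hat\beta_j\cup
\operatorname{supp}\tilde\beta_j$. Since $B_0\in\cB$ has an edge,
$1\le\alpha n/\log p$. Conditions \ref{c:class} and \ref{c:sparse} therefore
give $|A_j|\le(2\alpha+\tilde\alpha)n/\log p$, so that $\delta_{A_j}\le1/2$.
Apply (\ref{eq:T}) to both terms of (\ref{eq:key}), using $\|\tilde u_j\|=1$:
\[
R_j\ge\tfrac12\|\Delta_j\|^2-2\delta_{A_j}\|\Delta_j\|
\ge\tfrac14\|\Delta_j\|^2-4\delta_{A_j}^2 .
\]
Insert this in (\ref{eq:basic}) and note that
\[
4\sum_j\delta_{A_j}^2\le1280\,\frac{\log p}{n}(p+\hat s+\tilde s)
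\le1280\,r^2(s_0+\hat s+\tilde s).\qedhere
\]
\end{proof}

\subsection{Using the beta-min condition}

\begin{lemma}\label{lem:betamin}
We have $q\tilde s\le\hat s+qD/(12\lambda^2)$.
\end{lemma}

\begin{proof}
At least $q\tilde s-\hat s$ pairs $(k,j)$ satisfy
$|\tilde\beta_{k,j}|>r/\eta_0$ and $\hat\beta_{k,j}=0$. For such a pair, the
$k$th entry of $\Delta_j$ is $\tilde\beta_{k,j}/\tilde\omega_j$, and
$\tilde\omega_j\le\|e_j\|\le\sigma_0$. Hence
\[
D\ge\Lmin^2\sum_j\|\Delta_j\|_2^2
\ge\frac{\Lmin^2r^2}{\sigma_0^2\eta_0^2}\,(q\tilde s-\hat s).
\]
The fraction is at least $12\lambda^2/q$ by (\ref{eq:lambda}).
\end{proof}

\subsection{The probability of $\cT$}

We use the bound [\citet{Wai19}, Example 2.11]
\begin{equation}\label{eq:chi}
\PP\bigl(|\chi_n^2/n-1|\ge x\bigr)\le2\exp(-nx^2/8),\qquad0<x<1,
\end{equation}
where $\chi_n^2$ is chi-squared with $n$ degrees of freedom.

\begin{lemma}\label{lem:T}
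We have $\PP(\cT)\ge1-18/(p^9-9)$.
\end{lemma}

\begin{proof}
Fix $A$ with $|A|=m\ge1$ and $\delta_A\le1/2$. Let $S$ be the unit sphere, for
$\|\cdot\|$, of the space of vectors supported in $A$. The form
$Q(u,v):=\ip uv_n-\ip uv$ is symmetric, so
$M:=\max_{u,v\in S}|Q(u,v)|=\max_{u\in S}|Q(u,u)|$.

Let $V$ be a maximal $1/4$-separated subset of $S$. Comparing volumes of balls
of radii $1/8$ and $9/8$ gives $|V|\le9^m$. Each $u\in S$ is within $1/4$ of
some $v\in V$, and then $|Q(u,u)-Q(v,v)|=|Q(u-v,u+v)|\le M/2$. Thus
$M\le2\max_{v\in V}|Q(v,v)|$. For fixed $v\in S$, the variable $Q(v,v)$ is
distributed as $\chi_n^2/n-1$. By (\ref{eq:chi}),
\[
\PP(M>\delta_A)\le2\cdot9^m\exp(-n\delta_A^2/32)=2\cdot9^mp^{-10m}.
\]
There are at most $p^m$ sets of size $m$, and
$2\sum_{m\ge1}(9/p^9)^m=18/(p^9-9)$.
\end{proof}

\subsection{Collecting the results: proof of Theorem \ref{thm:main}}
\label{sec:collect}

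By Lemma~\ref{lem:T}, it suffices to prove (a)--(c) on $\cT$.

(a) By (\ref{eq:lambda}), $1280r^2\le q\lambda^2/5$. Lemmas \ref{lem:basic} and
\ref{lem:betamin}, together with $q\le1$, give
\[
\frac D4+\lambda^2\hat s
\le\lambda^2s_0+\frac{\lambda^2}5(s_0+2\hat s)+\frac D{60}.
\]
It follows that
\begin{equation}\label{eq:D}
D+3\lambda^2\hat s\le6\lambda^2s_0 .
\end{equation}
In particular $\hat s\le2s_0$. Substituting (\ref{eq:D}) in
Lemma~\ref{lem:betamin} gives $q\tilde s\le\hat s+qs_0/2$. Since
$s_0\le\tilde s$, we conclude that $qs_0\le q\tilde s\le2\hat s$.

(b) From $e_j=\tilde\beta_j+\tilde\omega_j\tilde u_j$ we get
$\hat\omega_j\Delta_j=(\tilde\beta_j-\hat\beta_j)
+(\tilde\omega_j-\hat\omega_j)\tilde u_j$. The two summands are orthogonal by
(\ref{eq:GS}), so
\[
\|\hat\beta_j-\tilde\beta_j\|^2+(\hat\omega_j-\tilde\omega_j)^2
=\hat\omega_j^2\|\Delta_j\|^2\le K^2\|\Delta_j\|^2 .
\]
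The first term on the left is at least
$\Lmin^2\|\hat\beta_j-\tilde\beta_j\|_2^2$. The second is at least
$(\hat\omega_j^2-\tilde\omega_j^2)^2/(4K^2)$, because
$\hat\omega_j+\tilde\omega_j\le2K$. Sum over $j$ and use (\ref{eq:D}).

(c) Minimizing (\ref{eq:likelihood}) in $\omega_j$ shows that
$\hat\omega_j^2=\|e_j-\hat\beta_j\|_n^2$. Replacing $\hat\beta_j$ by
$t\hat\beta_j$ adds no edge, so optimality gives
$\hat\omega_j^2\le\|e_j-t\hat\beta_j\|_n^2$ for arbitrarily small $t\ge0$.
Therefore $\hat\omega_j^2\le\|e_j\|_n^2\le3\sigma_0^2/2$, where the last step
is (\ref{eq:T}) with $A=A_j$. \qed

\subsection{Proof of Theorem \ref{thm:sparse}}\label{sec:sparseproof}

We work on $\cT$. Let $N$ be the set of nodes $j$ that are isolated in $B_0$
and have $\hat\beta_j=0$. At most $2s_0+\hat s$ nodes lie outside $N$. For
$j\in N$, the $j$th variable is independent of the others. Hence
$\tilde\beta_j=0$, and $\tilde\omega_j^2=\|e_j\|^2$ is also the $j$th diagonal
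entry of $\Omega_0$.

Form $\Omega^*$ from $\Omega_0$ by replacing these entries with
$\hat\omega_j^2$, $j\in N$. By (\ref{eq:likelihood}),
$l_n(\Theta(B_0,\Omega^*))=l_n(\Theta_0)+\sum_{j\in N}R_j$. Comparing the
estimator with $(B_0,\Omega^*)$ therefore gives
$\lambda^2(s_0-\hat s)\ge\sum_{j\notin N}R_j$. Moreover,
$\sum_{j\notin N}|A_j|\le2(s_0+\hat s+\tilde s)$. So Lemma~\ref{lem:basic}
holds with $r^2=2\log p/n$ and with $D$ redefined as
$\sum_{j\notin N}\|\Delta_j\|^2$. Lemma~\ref{lem:betamin} also holds for this
$D$, since its proof uses only columns with $\tilde\beta_j\ne0$.

Section~\ref{sec:collect} now gives (a), (c), and the bound in (b) for the
columns outside $N$. For $j\in N$ we have $\hat\beta_j=\tilde\beta_j=0$, and
(\ref{eq:T}) with $A=\{j\}$ gives
\[
(\hat\omega_j^2-\tilde\omega_j^2)^2=(\|e_j\|_n^2-\|e_j\|^2)^2
\le320\sigma_0^4\,\frac{\log p}{n}.
\]
Adding these at most $p$ terms completes the proof. \qed

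\end{document}
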